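\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\otilde}{\widetilde{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\maxcut}{\textnormal{\textsc{MaxCut}}\xspace}
\newcommand{\vertexsample}{\textnormal{\textsc{vertex sample}}\xspace}
\newcommand{\edgesample}{\textnormal{\textsc{edge sample}}\xspace}
\newcommand{\npara}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Core-set Theorem\\ for MAXCUT and Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

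\begin{document}
\maketitle

\begin{abstract}
Bhaskara, Daruki and Venkatasubramanian proved that in a graph of average degree $\Delta$, a degree-biased sample of $\otilde(n/\Delta)$ vertices preserves the values of MAXCUT and max-agreement correlation clustering within a factor $1+\eps$, with probability $1-1/n^2$. We give a short, self-contained proof. Its core is an induction on the number of vertices, and its only probabilistic tools are the inequalities of Jensen and Markov.

The proof also shows that the bias is unnecessary. For both problems it suffices to keep each vertex with probability at least $C\log n/(\eps^2\Delta)$. This lowers the dependence on $\eps$ from $\eps^{-4}$ and $\eps^{-8}$ to $\eps^{-2}$, and gives a streaming algorithm with one pass instead of two.
\end{abstract}

\section{Introduction}

Sampling is the most direct way to shrink a large optimization problem: keep a few random vertices, solve the problem they induce, and rescale the answer. A fixed solution keeps its value in expectation. The optimum of the sample, however, is chosen after the sample has been seen, and the work lies in showing that this freedom is worth little.

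For \maxcut on dense graphs, a sample of constant size is enough~\cite{GGR,AFKK}. Bhaskara, Daruki and Venkatasubramanian~\cite{BDV} treated arbitrary graphs of average degree $\Delta$. They showed that a suitable reweighted sample of $\otilde(n/\Delta)$ vertices is, with high probability, a \emph{core-set} for \maxcut and for correlation clustering, meaning that it has nearly the same optimum as the input. Their argument enumerates linear programs indexed by the partitions of a seed set, couples two sampling processes, and passes to the dual programs. It ends with a conditional concentration bound, obtained by decoupling and an exponential Efron--Stein inequality.

Cleaner analyses of vertex sampling have recently been found by Bender and Krauthgamer~\cite{BK} and by Bei and Wu~\cite{BW}. Both rest on symmetrization and contraction inequalities for empirical processes, and both obtain core-sets with constant success probability. Can the full theorem of~\cite{BDV} be proved without either set of tools?

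We show that it can. One elementary lemma about convex functions replaces the optimizer's choices by independent noise. What remains is the computation behind the Chernoff bound and a factorization of a difference of squares.

\subsection{Our Results}

We prove the core-set theorem of~\cite{BDV} for both problems, with the same sampling procedure and the same success probability $1-1/n^2$. The proof needs only that each vertex is kept with probability at least $\min\{1,C\log n/(\eps^2\Delta)\}$. The probabilities in~\cite{BDV} meet this condition, and so does uniform sampling of $O(\eps^{-2}(n/\Delta)\log n)$ vertices. The two problems are special cases of a single statement, and the number of clusters does not have to be bounded first.

For completeness we also reduce the number of edges to $\otilde(n/\Delta)$, and deduce a one-pass streaming algorithm. Section~\ref{sec:overview} has the precise statements. The substance of the proof is in Section~\ref{sec:quadratic}.

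\subsection{Related Work}

\npara{Dense graphs.}
Goldreich, Goldwasser and Ron~\cite{GGR} showed that $\mathrm{poly}(1/\eps)$ random vertices determine \maxcut up to $\eps n^2$. The bound was improved to $\otilde(\eps^{-4})$ in~\cite{AFKK}, to $O(\eps^{-4})$ in~\cite{RV,MS}, and to the optimal $O(\eps^{-2})$ in~\cite{BK,BW}. We use an idea of Arora, Karger and Karpinski~\cite{AKK}: a cut is adequately described by the number of neighbors that each vertex has on each side, and a fractional solution with the right counts can be rounded.

\npara{Polynomial density.}
Nearly regular graphs were handled in~\cite{FS,BHHS}, and general graphs in~\cite{BDV}. The proof closest to ours is that of Bender and Krauthgamer~\cite{BK}. They match each cut of the sample with a fractional cut of the input that has nearly the same linear statistics, and we follow the same plan. They obtain the match from the minimax theorem. To bound its error, they symmetrize a supremum over a sample-dependent domain and apply Ledoux--Talagrand contraction. Bei and Wu~\cite{BW} reach a similar supremum through a first-order optimality condition, and then use symmetrization, vector contraction, the Efron--Stein inequality and repeated halving. Here the match comes directly from an induction, and none of these steps is needed.

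Both papers give \maxcut core-sets with $O(\eps^{-2}n/\Delta)$ uniformly sampled vertices, and both note that their success probability is lower than that of~\cite{BDV}. They also treat other problems, including Max-$r$-Cut~\cite{BK} and constraints of higher arity~\cite{BW}. We do not recover their logarithm-free bounds at constant success probability.

\npara{Contraction inequalities.}
Our main lemma is a primal relative of the contraction inequalities of Ledoux and Talagrand~\cite{LT} and Maurer~\cite{Mau}. From their proofs we borrow the device of replacing one random variable at a time, and from~\cite{Mau} the use of a separate independent variable for each coordinate. We invoke neither inequality.

\npara{Streaming and correlation clustering.}
On general graphs, beating the factor $2$ for \maxcut in one pass takes $\Omega(n)$ space~\cite{KK}. Correlation clustering was introduced in~\cite{BBC}, and Ahn et al.~\cite{ACGMW} approximate its max-agreement version in one pass and $\otilde(n)$ space. The algorithm of~\cite{BDV} takes two passes and $\otilde(n/\Delta)$ space for either problem.

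\section{Definitions}

Throughout, $G$ is a graph on $[n]$, $n\ge2$, with symmetric weights $w_{ij}\in[0,1]$ and $w_{ii}=0$. Non-edges have weight $0$. The degrees are $d_i=\sum_j w_{ij}$, and the average degree is $\Delta=\frac1n\sum_i d_i>0$. Thus $d_i,\Delta\le n$, and the total edge weight is $n\Delta/2$. Logarithms are natural, and $\otilde$ hides factors polynomial in $\log n$ and $1/\eps$.

\begin{definition}[\maxcut]
$\maxcut(G)$ is the largest total weight of the edges between a set of vertices and its complement.
\end{definition}

\begin{definition}[MAX-AGREE correlation clustering]
Suppose that $w_{ij}=c^+_{ij}+c^-_{ij}$, where $c^+$ and $c^-$ are symmetric and nonnegative, and at most one of them is nonzero on each edge. In a partition of the vertices into any number of clusters, the edge $ij$ earns $c^+_{ij}$ if its ends share a cluster and $c^-_{ij}$ otherwise. $CC(G)$ is the largest total that a partition can earn.
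\end{definition}

We write $\OPT$ for either optimum. In any graph, $\OPT$ is at least half the total edge weight. For \maxcut, take a random cut. For $CC$, take the better of one cluster and all singletons. Hence
\begin{equation}\label{eq:opt}
n\Delta/4\le \OPT(G)\le n\Delta/2 .
\end{equation}

\section{Preliminaries}

We need one standard form of the Chernoff bound.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be a finite sum of independent random variables $Z_j$, each of which is constant, or lies in $[0,b]$, or lies in $[-b,0]$. Let $\mu\ge\sum_j\E|Z_j|$ and $0<\theta\le1$. Then, for either sign,
\[
\E\, e^{\pm\theta(Z-\E Z)/b}\le e^{\theta^2\mu/b}
\qquad\text{and}\qquad
\Pr[\pm(Z-\E Z)>2\theta\mu]\le e^{-\theta^2\mu/b}.
\]
\end{lemma}

\begin{proof}
The variable $U=\pm\theta(Z_j-\E Z_j)/b$ has mean $0$, and satisfies $|U|\le1$ and $\E U^2\le\theta^2\E|Z_j|/b$. So $\E e^U\le\E(1+U+U^2)\le e^{\theta^2\E|Z_j|/b}$. Multiplying over $j$ gives the first bound, and Markov's inequality gives the second.
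\end{proof}

\section{Technical overview}\label{sec:overview}

The sampling procedure is the one in~\cite{BDV}.

\npara{Procedure \vertexsample$(\{p_i\})$.}
Put each vertex $i$ in $S$ independently with probability $p_i$. Let $a_i=1/p_i$ for $i\in S$ and $a_i=0$ otherwise, so that $\E a_i=1$. Output the graph $H$ induced on $S$, with the weight of each edge $ij$ multiplied by $a_ia_j$.\footnote{In~\cite{BDV} all weights of $H$ are further divided by $\Delta^2$, and this factor is restored when values are compared (see Theorem~6.1 there). We leave it out.}

\medskip
Given $0<\eps\le1$, set
\begin{equation}\label{eq:params}
\theta=\frac{\eps}{60},\qquad p=\min\Big\{1,\ \frac{10\log n}{\theta^2\Delta}\Big\}.
\end{equation}

\begin{theorem}[Core-set]\label{thm:main}
Run \vertexsample with any probabilities $p_i\in[p,1]$. With probability at least $1-1/n^2$, the graph $H$ has at most $2\sum_ip_i$ vertices, and $\maxcut(H)$ and $CC(H)$ are within a factor $1+\eps$ of $\maxcut(G)$ and $CC(G)$, respectively.
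\end{theorem}

The main theorem of~\cite{BDV} is a special case.

\begin{corollary}[{\cite[Theorem 4.2]{BDV}}]\label{cor:bdv}
Let $C$ be a large absolute constant. Let $\alpha_\eps=\eps^4/(C\log n)$ for \maxcut and $\alpha_\eps=\eps^8/(C\log n)$ for correlation clustering, and let
\[
h_i=\min\Big\{1,\ \frac{\max\{d_i,\eps\Delta\}}{\Delta^2\alpha_\eps}\Big\}.
\]
Run \vertexsample with probabilities $p_i\in[h_i,2h_i]$. With probability at least $1-1/n^2$, the graph $H$ has $\otilde(n/\Delta)$ vertices and $\OPT(H)$ is within a factor $1+\eps$ of $\OPT(G)$.
\end{corollary}

\begin{proof}
For $C\ge36000$ we have $h_i\ge\min\{1,C\log n/(\eps^3\Delta)\}\ge p$, so Theorem~\ref{thm:main} applies. Also, $\sum_ip_i\le2\sum_i(d_i+\eps\Delta)/(\Delta^2\alpha_\eps)\le4n/(\alpha_\eps\Delta)$.
\end{proof}

As in~\cite{BDV}, a second round of sampling thins out the edges. We use a rate that can be computed before any edge is seen.

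\npara{Procedure \edgesample$(H)$.}
Let $\tau=\theta^2n\Delta/((|S|+10)\log n)$. Keep every edge of weight at least $\tau$. Keep each edge of weight $\omega<\tau$ independently with probability $\omega/\tau$, and if it is kept, raise its weight to $\tau$. Call the result $H'$.

\begin{theorem}[Sparse core-set]\label{thm:sparse}
In the setting of Theorem~\ref{thm:main}, let $N=2\sum_ip_i$. With probability at least $1-1/n^2$, the graph $H'$ has at most $N$ vertices and $O(\eps^{-2}N\log n)$ edges, and both of its optima are within a factor $1+\eps$ of those of $G$.
\end{theorem}

\begin{theorem}[Streaming algorithm]\label{thm:stream}
Suppose that $n$ and $\Delta$ are given, and that the edges of $G$ arrive once each, in adversarial order. One pass and $\otilde(n/\Delta)$ words of space suffice to estimate $\maxcut(G)$ and $CC(G)$ within a factor $1+\eps$, with probability at least $1-1/n^2$.
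\end{theorem}

\subsection{Proof of the sampling result (Theorem~\ref{thm:main}): an outline}\label{sec:outline}

\npara{A common quadratic program.}
For a symmetric $n\times n$ matrix $B$ and a number of labels $k$, define
\[
F_{B,k}(a)=\max_{\sigma:[n]\to[k]}\ \sum_{i,j\,:\,\sigma(i)=\sigma(j)}a_ia_jB_{ij},
\]
where the sum is over ordered pairs. The random vector $a$ describes $H$, and the all-ones vector $\one$ describes $G$. In Section~\ref{sec:quadratic} we prove the following.

\begin{theorem}\label{thm:quadratic}
Let $B$ be symmetric with $|B_{ij}|\le w_{ij}$ for all $i,j$, and let $p_i\in[p,1]$ for all $i$. With probability at least $1-5nk\,e^{-\theta^2p\Delta}$,
\[
|F_{B,k}(a)-F_{B,k}(\one)|\le5\theta n\Delta .
\]
\end{theorem}

\npara{Our technique.}
Consider a game. An adversary sees the sample and labels it. We reply with a fractional labeling of the whole graph, and we want every vertex to see nearly the same weight of each label among its neighbors in the two labelings. If we succeed, the two labelings have nearly the same value.

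We measure the mismatch by a convex penalty and study the game one vertex at a time. If the vertex is sampled, we copy the adversary's label. If it is not, we give it the label that would have been worst for us had it been sampled. This label does not depend on the vertex's own coin, so the vertex does no more harm than mean-zero noise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p=1$ then $H=G$. Otherwise $e^{-\theta^2p\Delta}=n^{-10}$, so for $k\le n$ the bound of Theorem~\ref{thm:quadratic} fails with probability at most $5n^{-8}$. The weight of a cut is the total weight minus the uncut weight, and therefore
\[
2\,\maxcut(H)=F_{w,1}(a)+F_{-w,2}(a).
\]
The same identity holds for $G$ with $\one$ in place of $a$. Two applications of Theorem~\ref{thm:quadratic} show that, for $\OPT=\maxcut$,
\begin{equation}\label{eq:additive}
|\OPT(H)-\OPT(G)|\le5\theta n\Delta\qquad\text{with probability at least }1-10n^{-8}.
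\end{equation}
Section~\ref{sec:cc} derives~\eqref{eq:additive} for $CC$ in the same way. By~\eqref{eq:opt}, the error is at most $20\theta\,\OPT(G)\le\frac\eps2\OPT(G)$, so the two optima are within a factor $1+\eps$.

Finally, let $\mu=\sum_ip_i\ge p\Delta\ge40\log n$. Lemma~\ref{lem:chernoff}, with $b=1$ and with $1/2$ in place of $\theta$, gives $\Pr[|S|>2\mu]\le e^{-\mu/4}\le n^{-10}$. The failure probabilities add up to at most $20n^{-8}+n^{-10}\le n^{-2}$.
\end{proof}

\section{Random induced quadratic programs}\label{sec:quadratic}

Let $\cX$ be the set of \emph{labelings}: the $n\times k$ matrices in which every row is one of the standard basis vectors $e_1,\dots,e_k$. Let $\cY$ be the set of \emph{fractional labelings}, in which every row is a probability vector. The set $\cY$ is compact and convex, and contains $\cX$. We write $x_i$ for row $i$ of $x$, and $ax$ for the matrix with rows $a_ix_i$.

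The next lemma bounds the value of the game described above.

\begin{lemma}[Replacement]\label{lem:replace}
Let $\xi$ be a random $n\times k$ matrix with independent entries, where $\xi_{is}$ is distributed as $a_i-1$. For every convex function $\psi:\R^{n\times k}\to\R$,
\[
\E\ \max_{x\in\cX}\ \min_{y\in\cY}\ \psi(ax-y)\ \le\ \E\,\psi(\xi).
\]
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
For $u\in\R^{n\times k}$ let $Q(u)=\langle u,Bu\rangle=\sum_{i,j}B_{ij}\langle u_i,u_j\rangle$. Then
\[
F_{B,k}(a)=\max_{x\in\cX}Q(ax),\qquad F_{B,k}(\one)=\max_{x\in\cX}Q(x)=\max_{y\in\cY}Q(y).
\]
The last equality holds because $B$ has zero diagonal. Indeed, $Q$ is then affine in each row, so the rows of $y$ can be rounded to basis vectors one by one without decreasing $Q$. Fix $x^*\in\cX$ with $Q(x^*)=F_{B,k}(\one)$.

\npara{The penalty.}
Let $T=e^{\theta^2p\Delta}$, and define the convex function
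\[
\psi(u)=\sum_{i\in[n]}\sum_{s\in[k]}\exp\Big(\theta p\,\big|(Bu)_{is}\big|-\theta^2p\,d_i\Big).
\]
Since all its terms are positive,
\begin{equation}\label{eq:small}
\psi(u)\le T\quad\Longrightarrow\quad|(Bu)_{is}|\le\theta(d_i+\Delta)\ \text{ for all }i,s.
\end{equation}
Let $u$ be either $\xi$ or $ax^*-x^*$. Then $(Bu)_{is}$ is distributed as $Z-\E Z$ with $Z=\sum_jv_ja_j$, where $v_j=B_{ij}$ in the first case and $v_j=B_{ij}x^*_{js}$ in the second. Apply Lemma~\ref{lem:chernoff} with $b=1/p$ and $\mu=d_i$. As $e^{|t|}\le e^t+e^{-t}$, each term of $\psi(u)$ has expectation at most $2$. Thus $\E\psi(u)\le2nk$ in both cases.

\npara{Three likely events.}
Consider the following events.
\begin{enumerate}
\item[(a)] For every $x\in\cX$ there is $y\in\cY$ with $\psi(ax-y)\le T$.
\item[(b)] $\psi(ax^*-x^*)\le T$.
\item[(c)] $\sum_ia_i(d_i+\Delta)\le3n\Delta$.
\end{enumerate}
By Lemma~\ref{lem:replace} and Markov's inequality, (a) fails with probability at most $2nk/T$. Markov's inequality gives the same bound for (b). The sum in (c) has mean $\mu=2n\Delta$, its terms lie in $[0,2n/p]$, and $2\theta\mu\le n\Delta$. So (c) fails with probability at most $1/T$, by Lemma~\ref{lem:chernoff}. Hence all three events hold with probability at least $1-5nk/T$. Assume that they do.

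\npara{A difference of squares.}
Let $x\in\cX$ and $y\in\cY$ satisfy $\psi(ax-y)\le T$. Row $i$ of $ax+y$ is nonnegative and sums to $a_i+1$. By the symmetry of $B$, then~\eqref{eq:small}, and then (c),
\[
|Q(ax)-Q(y)|=\big|\langle ax+y,\ B(ax-y)\rangle\big|\le\sum_i(a_i+1)\,\theta(d_i+\Delta)\le5\theta n\Delta.
\]
Taking $x$ to maximize $Q(ax)$, and $y$ as in (a), gives $F_{B,k}(a)\le F_{B,k}(\one)+5\theta n\Delta$. Taking $x=y=x^*$, as (b) allows, gives $F_{B,k}(a)\ge F_{B,k}(\one)-5\theta n\Delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:replace}}

The lemma does not involve the graph, and we prove it for all $n\ge1$ by induction. All minima below are attained, since a real-valued convex function on a Euclidean space is continuous. Take $\xi$ independent of $a$.

\npara{One vertex.}
Let $n=1$. Choose a label $s$ that maximizes $\psi\big((1/p_1-1)e_s\big)$; this choice does not depend on $a_1$. If $a_1=1/p_1$, answer $x$ with $y=x$. If $a_1=0$, answer with $y=e_s$. In both cases,
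\[
\max_x\min_y\psi(a_1x-y)\le\psi\big((a_1-1)e_s\big).
\]
The entries of $\xi$ are independent and have mean zero, so $\E[\xi\mid\xi_{1s}]=\xi_{1s}e_s$. This vector is distributed as $(a_1-1)e_s$. By Jensen's inequality, $\E\psi\big((a_1-1)e_s\big)\le\E\psi(\xi)$.

\npara{The inductive step.}
Let $n>1$, and let a prime denote rows $2,\dots,n$. For fixed $a'$ and for $u\in\R^k$, put
\[
\varphi_{a'}(u)=\max_{x'}\min_{y'}\ \psi(u,\ a'x'-y').
\]
This function is convex in $u$. Indeed, minimizing a jointly convex function of $(u,y')$ over a convex set of $y'$ leaves a convex function of $u$, and a maximum of convex functions is convex. Having to choose $y_1$ before seeing $x'$ can only hurt the minimizer, so
\[
\max_x\min_y\psi(ax-y)\ \le\ \max_{x_1}\min_{y_1}\ \varphi_{a'}(a_1x_1-y_1).
\]
Average over $a_1$ using the one-vertex case for $\varphi_{a'}$, and then average over $a'$. This gives
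\[
\E\max_x\min_y\psi(ax-y)\ \le\ \E_{a'}\E_{\xi_1}\varphi_{a'}(\xi_1)
\ =\ \E_{\xi_1}\E_{a'}\max_{x'}\min_{y'}\psi(\xi_1,\ a'x'-y')
\ \le\ \E\,\psi(\xi_1,\xi').
\]
The last step is the induction hypothesis, applied to the convex function $\psi(\xi_1,\cdot)$ for each value of $\xi_1$. \qed

\section{Sparse core-sets}

Once there are few vertices, a union bound over all solutions is affordable. This step is standard, and follows~\cite{BDV}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Condition on a graph $H$ that has $|S|\le N$ and satisfies the inequality in~\eqref{eq:additive} for both problems. By~\eqref{eq:opt}, $\OPT(H)\le n\Delta$, so the total weight of $H$ is at most $2n\Delta$.

Fix a cut or a clustering of $S$. Its value in $H'$ is a sum of independent terms, each constant or in $\{0,\tau\}$, and the mean of this sum is its value in $H$. By Lemma~\ref{lem:chernoff} with $b=\tau$ and $\mu=n\Delta$, the two values differ by more than $2\theta n\Delta$ with probability at most $2n^{-|S|-10}$. Each problem has at most $n^{|S|}$ solutions. So, except with probability $4n^{-10}$, both problems satisfy
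\[
|\OPT(H')-\OPT(G)|\le7\theta n\Delta\le28\theta\,\OPT(G)\le\tfrac\eps2\OPT(G).
\]

The expected number of edges of $H'$ is at most $m=2n\Delta/\tau=2\theta^{-2}(|S|+10)\log n$. By Lemma~\ref{lem:chernoff}, the number exceeds $2m$ with probability at most $e^{-m/4}\le n^{-10}$. Including the vertex sampling, the total failure probability is at most $20n^{-8}+6n^{-10}\le n^{-2}$.
\end{proof}

\section{A 1-pass streaming algorithm}

The algorithm of~\cite{BDV}, which is also given $n$ and $\Delta$, spends its first pass on sampling vertices by degree. A uniform sample can be drawn before the stream starts, as is also noted in~\cite{BK}. We consider only streams without deletions.

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Draw $S$ with $p_i=p$ for all $i$, and compute $\tau$. When an edge with both ends in $S$ arrives, multiply its weight by $1/p^2$ and apply the rule of \edgesample. Discard all other edges. The stored graph is $H'$. With probability at least $1-1/n^2$, it has $O(\eps^{-4}(n/\Delta)\log^2n)$ vertices and edges and has the required optima, by Theorem~\ref{thm:sparse}. We abort if it grows beyond this bound. Exhaustive search then finds its optima, in exponential time but in space proportional to its size.
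\end{proof}

\section{Correlation Clustering}\label{sec:cc}

It remains to check~\eqref{eq:additive} for $CC$. Let $\eta=c^+-c^-$. An edge $ij$ always earns $c^-_{ij}$, and earns a further $\eta_{ij}$ when its ends share a cluster. Every partition has at most $n$ clusters, so
\[
2\,CC(H)=F_{c^-,1}(a)+F_{\eta,n}(a),
\]
and the same holds for $G$ with $\one$ in place of $a$. The entries of $c^-$ and $\eta$ are bounded in absolute value by those of $w$. Applying Theorem~\ref{thm:quadratic} to each of the two terms gives~\eqref{eq:additive}, and completes the proof of Theorem~\ref{thm:main}.

\end{document}
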